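\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\z}{\bar z}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\QQ}{{\bf Q}}

\long\def\symbolfootnote[#1]#2{\begingroup%
\def\thefootnote{\fnsymbol{footnote}}\footnote[#1]{#2}\endgroup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A simple counterexample to strong unique continuation for a
  Beltrami system in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give one formula for a smooth map $\co\to\co^2$ with an isolated
zero of infinite order, at which the quotient of the norms of its $\z$
and $z$ derivatives is flat.  This yields a short proof of Coffman and
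Pan's theorem on the failure of strong unique continuation for a
Beltrami system, including their statements on the regularity of the
coefficients.
\end{abstract}

\section{Introduction}\label{intro}\symbolfootnote[0]{MSC 2020: 35A02
  (Primary); 32W50, 35J46, 35R45 (Secondary)}

We will write down a smooth map $\uu:\co\to\co^2$, nonzero away from
the origin, such that both $\uu$ and $\|\uu_{\z}\|/\|\uu_z\|$ vanish
to infinite order at $0$, meaning that they are $O(|z|^k)$ for every
$k$.  No scalar function behaves this way, since a solution of a
uniformly elliptic Beltrami equation is a holomorphic function of a
quasiconformal coordinate (\cite{b}).  Rosay (\cite{rosay}), in
connection with a question of \cite{is}, found a vector valued example
with quotient $O(1/|\ln|z||)$.  Coffman and Pan (\cite{cp}) refined
his construction to reach $O(|z|^{-2}e^{-1/|z|})$.  They also showed
that their map solves a system $\uu_{\z}=\QQ(z)\uu_z$ whose
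coefficient matrix is continuous and vanishes to infinite order at
$0$, but is not Lipschitz.

Two ingredients of our formula come from those papers.  Placing
successive frequencies alternately in the two components, so that one
can be cut off while the other keeps $\uu_z$ large, is Rosay's idea;
passing from one frequency to the next by cutoffs is older still
(see \cite{plis}).  The frequencies $n^2$, placed near the radii
$1/\ln n$, are due to Coffman and Pan.

The simplification is to stop using holomorphic pieces.  In \cite{cp},
each piece $z^{n^2}$ needs its own constant factor, and these factors
must be defined recursively, matched on neighboring annuli, and
estimated.  Here all frequencies share one radial factor, which
cancels from the quotient.  The estimate then comes down to the
inequality $|t^2-n^2|\le3t$ for $t\ge1$ and $|t-n|<1$.  Also, we
disprove the Lipschitz property by evaluating $\QQ$ at pairs of nearby
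points, which replaces the long analysis of second derivatives in
\cite{cp}.

Section \ref{construction} contains the construction, and Section
\ref{system} the Theorem.  The counterexample needs nothing else.
Since Theorem 4.1 of \cite{cp} is stated for one particular map, we
treat that map too, in Section \ref{original}, so that their statement
is recovered exactly.  No result of the papers cited is used in the
proofs.  Section \ref{remarks} has some concluding remarks.

\section{The Construction}\label{construction}

\subsection{The formula}

Write $z=x+iy=re^{i\theta}$.  Fix a smooth function
$\phi:\re\to[0,1]$ which equals $1$ on $[-\frac12,\frac12]$ and $0$
outside $(-1,1)$, and let $M=\max|\phi'|$.  For $r>0$, put
$$t=e^{1/r}>1,\qquad
R=\exp\left(-\int_r^1e^{2/\rho}\,\frac{d\rho}{\rho}\right),$$
so that
\begin{equation}\label{radial}
  r\frac{dt}{dr}=-\frac tr,\qquad r\frac{dR}{dr}=t^2R.
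\end{equation}
Let $\vv_n\in\co^2$ be $(1,0)$ for odd $n$ and $(0,1)$ for even $n$.
The map $\uu=(u^1,u^2)$ is defined by $\uu(0)={\bf0}$ and
\begin{equation}\label{map}
  \uu(z)=R\sum_{n\ge1}\phi(t-n)\,e^{in^2\theta}\,\vv_n\qquad(z\ne0).
\end{equation}
The sum is locally finite, so $\uu$ is smooth on $\co\setminus\{0\}$.

At a given point, only the indices with $|t-n|<1$ contribute to $\uu$
or to its derivatives.  There are at most two of them, and if there
are two, their terms lie in different components.  One of them is an
integer $m$ nearest to $t$, for which
\begin{equation}\label{nearest}
  \phi(t-m)=1,\qquad\phi'(t-m)=0.
\end{equation}
In particular, $\|\uu\|\ge R>0$ for $z\ne0$.

\subsection{The first derivatives}

In polar coordinates, $2\z\,\partial_{\z}=r\partial_r+i\partial_\theta$
and $2z\,\partial_z=r\partial_r-i\partial_\theta$.  So (\ref{radial})
gives
\begin{align}
  2\z\,\uu_{\z}&=R\sum_{n\ge1}\left[(t^2-n^2)\,\phi(t-n)
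    -\frac tr\,\phi'(t-n)\right]e^{in^2\theta}\,\vv_n,\label{dbar}\\
  2z\,\uu_{z}&=R\sum_{n\ge1}\left[(t^2+n^2)\,\phi(t-n)
    -\frac tr\,\phi'(t-n)\right]e^{in^2\theta}\,\vv_n.\label{dz}
\end{align}
When $|t-n|<1$ we have $|t^2-n^2|\le t+n\le3t$, so each of the at most
two nonzero brackets in (\ref{dbar}) has absolute value at most
$3t+Mt/r$.  By (\ref{nearest}), the bracket with $n=m$ in (\ref{dz})
is $t^2+m^2\ge t^2$.  Therefore, for all $z\ne0$, we have
$\uu_z\ne{\bf0}$ and
\begin{equation}\label{ratio}
  \frac{\|\uu_{\z}\|}{\|\uu_z\|}\le\frac{2(3t+Mt/r)}{t^2}
  =\left(6+\frac{2M}{|z|}\right)e^{-1/|z|}.
\end{equation}

\subsection{Smoothness at the origin}\label{smooth}

We use a standard fact from calculus.

\begin{lem}\label{extend}
  Let $f$ be smooth on a punctured disk centered at $0$.  If $f$ and
  its partial derivatives of all orders are $o(|z|)$ as $z\to0$, then
  $f$, extended by $f(0)=0$, is smooth and vanishes to infinite order
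  at $0$.
\end{lem}
\begin{proof}
  Extend $f$ and all its partial derivatives by the value $0$ at the
  origin.  Each extended function is differentiable there with
  differential $0$, so its first partial derivatives are again among
  the extended functions.  Hence $f$ is smooth and its Taylor series
  at $0$ is zero.  The last claim follows from Taylor's theorem.
\end{proof}

Let $0<r\le1$.  Since $e^{1/\rho}\ge1/\rho$,
$$-\ln R\ge\int_r^1\frac{e^{1/\rho}}{\rho^2}\,d\rho=t-e,
\qquad\mbox{so}\qquad R\le e^{e-t}.$$
The $x$ derivatives of $1/r$, $\theta$, $t$, $R$ are $-x/r^3$,
$-y/r^2$, $-tx/r^3$, $Rt^2x/r^2$, and the $y$ derivatives have the
same form.  By induction, any fixed partial derivative of
$R\,\phi(t-n)e^{in^2\theta}$ equals $Re^{in^2\theta}$ times a
polynomial, the same for every $n$, in $x$, $y$, $1/r$, $t$, $n$, and
finitely many of the $\phi^{(j)}(t-n)$.  All of these quantities are
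$O(t)$ when $|t-n|<1$.  So each partial derivative of $\uu$ is
$O(t^Ne^{-t})$ for some $N$.  This is $o(r)$ as $r\to0$, because
$1/t\le r$.  By Lemma \ref{extend}, $\uu$ is smooth on $\co$ and
vanishes to infinite order at $0$.

\section{The Original Example}\label{original}

Let $D_\rho$ denote the open disk of radius $\rho$ about $0$.  We write
$a\sim b$ if $a/b\to1$ as $n\to\infty$.

\begin{example}[\cite{cp}, Example 3.2]\label{cpex}
  For $n\ge1$, let $r_n=1/\ln(n+1)$, $\Delta r_n=r_n-r_{n+1}$, and
  $A_n=\{r_{n+1}\le|z|\le r_n\}$.  Let $s$ be a smooth nondecreasing
  function on $[0,1]$, equal to $0$ on $[0,\frac14]$ and to $1$ on
  $[\frac34,1]$, with $s(\frac12)=\frac12$ and $s'(\frac12)=2$.  Put
  $$\chi_n=s\left(\frac{r-r_{n+1}}{\Delta r_n}\right),\qquad
  f_n=F(n)z^{n^2},\qquad F(n)=r_{n+1}^{2-2n}F(n-1),$$
  with $F(0)=1$.  Define $\uu$ on $D_{r_1}$ by $\uu(0)={\bf0}$ and
  $$\uu=\big(f_n,\ \chi_nf_{n-1}+(1-\chi_n)f_{n+1}\big)
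  \qquad\mbox{on }A_n$$
  for even $n$, with the components exchanged for odd $n$.  Near each
  circle $|z|=r_n$, the components are $f_n$ and $f_{n-1}$, so the
  pieces fit smoothly and $\uu$ is holomorphic there.  The component
  $f_n$ shows that $\uu$ and $\uu_z$ have no zeros on $A_n$.

  Uniformly on $A_n$, we have $r\sim1/\ln n$, $e^{1/r}\sim n$, and
  $\Delta r_n\sim r^2/n$.  Since $r_n/r_{n+2}=1+o(1/n)$, we also have
  \begin{equation}\label{neighbors}
    \left|\frac{f_{n-1}}{f_n}\right|
    =\frac1r\left(\frac{r_{n+1}}r\right)^{2n-2}\sim\frac1r,\qquad
    \left|\frac{f_{n+1}}{f_n}\right|
    =r\left(\frac r{r_{n+2}}\right)^{2n}\sim r.
  \end{equation}
  Hence $\|\uu_{\z}\|=|\partial_{\z}\chi_n|\,|f_{n-1}-f_{n+1}|
  =O(nr^{-3}|f_n|)$, while $\|\uu_z\|\ge n^2|f_n|/r$.  Thus
  \begin{equation}\label{cpratio}
    \|\uu_{\z}\|/\|\uu_z\|=O(|z|^{-2}e^{-1/|z|}).
  \end{equation}

  The maxima $\mu_n=\max_{A_n}|f_n|=f_n(r_n)$ satisfy
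  $\mu_{n+1}\le f_{n+1}(r_n)\sim r_n\mu_n$, so $\mu_n=O(2^{-n})$.  On
  $A_n$, the quantities $1/r$ and $1/\Delta r_n$ and the three
  exponents are $O(n^2)$.  By the product and chain rules and
  (\ref{neighbors}), each partial derivative of $\uu$ is then
  $O(n^N\mu_n)=o(r)$ on $A_n$, for some $N$ independent of $n$.  By
  Lemma \ref{extend}, $\uu$ is smooth and vanishes to infinite order
  at $0$.
\end{example}

\section{The Beltrami-type system}\label{system}

Following \cite{cp}, define the $2\times2$ matrix $\QQ=(q_{ij})$ by
$\QQ(0)=0$ and
$$q_{ij}=\frac{u^i_{\z}\,\overline{u^j_z}}{\|\uu_z\|^2}\qquad(z\ne0).$$
For either of the above maps, regarded as a column vector,
\begin{equation}\label{beltrami}
  \uu_{\z}=\QQ(z)\,\uu_z,\qquad\mbox{and}\qquad
  \sum_{i,j}|q_{ij}|^2=\frac{\|\uu_{\z}\|^2}{\|\uu_z\|^2}
  \quad\mbox{for }z\ne0.
\end{equation}
This linear system is elliptic wherever $\QQ$ has operator norm less
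than $1$, since its symbol $\zeta I-\bar\zeta\QQ$ is then invertible
for $\zeta\ne0$.  So the following Theorem shows that it is elliptic
near the origin and that strong unique continuation fails for it.

\begin{thm}\label{main}
  Let $\uu$ be the map {\rm(\ref{map})} on $D=\co$, or the map of
  Example {\rm\ref{cpex}} on $D=D_{r_1}$.  Then $\uu$ is smooth on
  $D$, its only zero is at the origin and has infinite order, and
  $\|\uu_{\z}\|/\|\uu_z\|=O(|z|^{-2}e^{-1/|z|})$ as $z\to0$.
  Moreover:
  \begin{itemize}
    \item each $q_{ij}$ is smooth on $D\setminus\{0\}$ and continuous
      on $D$;
    \item each $q_{ij}$ vanishes to infinite order at $0$;
    \item both first partial derivatives of each $q_{ij}$ exist at $0$
      and are zero;
    \item $q_{22}$ is not Lipschitz on any disk $D_\rho\subseteq D$.
  \end{itemize}
\end{thm}
\begin{proof}
  The statements about $\uu$ were proved in Sections
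  \ref{construction} and \ref{original}.  The $q_{ij}$ are smooth for
  $z\ne0$ because $\uu_z\ne{\bf0}$ there.  They are $O(|z|^k)$ for
  every $k$, by (\ref{beltrami}) and (\ref{ratio}) or
  (\ref{cpratio}).  The case $k=2$ shows that they are differentiable
  at $0$ with differential $0$.  This proves the first three items.

  For the last item, let $n$ be even.  We find positive real points
  $a_n,b_n\to0$ between which the difference quotients of $q_{22}$ are
  unbounded.

  \emph{The map {\rm(\ref{map})}.}  Take $a_n=1/\ln n$ and
  $b_n=1/\ln(n+\frac12)$.  At $a_n$ we have $t=n$, so (\ref{dbar})
  vanishes and $q_{22}(a_n)=0$.  At $b_n$ we have $t=n+\frac12$, so
  (\ref{nearest}) holds for both $m=n$ and $m=n+1$.  Then (\ref{dbar})
  and (\ref{dz}) give
  $$q_{22}(b_n)=\frac{(t^2-n^2)(t^2+n^2)}
  {(t^2+n^2)^2+(t^2+(n+1)^2)^2}\sim\frac1{4n}.$$
  Since $a_n-b_n\sim1/(2n(\ln n)^2)$, the absolute value of the
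  difference quotient is $\sim\frac12(\ln n)^2\to\infty$.

  \emph{The map of Example {\rm\ref{cpex}}.}  Take $a_n=r_n$ and
  $b_n=r_n-\frac12\Delta r_n$.  Since $\uu$ is holomorphic near $a_n$,
  $q_{22}(a_n)=0$.  At $b_n$, the $f_k$ are positive, $\chi_n=\frac12$,
  and $\partial_z\chi_n=\partial_{\z}\chi_n=1/\Delta r_n$.  By
  (\ref{neighbors}), at that point
  \begin{align*}
    u^2_{\z}&=\frac{f_{n-1}-f_{n+1}}{\Delta r_n}
      \sim\frac{nf_n}{b_n^3},\\
    u^2_z&=u^2_{\z}+\frac{(n-1)^2f_{n-1}+(n+1)^2f_{n+1}}{2b_n}
      \sim\frac{n^2f_n}{2b_n^2},
  \end{align*}
  and $u^1_z=n^2f_n/b_n=o(u^2_z)$.  So
  $q_{22}(b_n)\sim u^2_{\z}/u^2_z\sim2/(nb_n)$.  Since
  $a_n-b_n\sim b_n^2/(2n)$, the absolute value of the difference
  quotient is $\sim4/b_n^3\to\infty$.
\end{proof}

\section{Remarks and Questions}\label{remarks}

\begin{rem}
  The formula (\ref{map}) can achieve any prescribed rate of decay.
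  Let $h$ be smooth on $[0,\infty)$, with $h(0)=0$ and $0<h\le1$
  elsewhere, and use $t=1/h(r)$ and
  $R=\exp(-\int_r^1h(\rho)^{-2}\,d\rho/\rho)$.  If
  $K=\max_{[0,1]}|h'|$, then $1/r\le Kt$ and $|t'|\le Kt^2$ for
  $r\le1$, and so $R\le e^{(t(1)-t)/K}$.  The argument of Section
  \ref{smooth} applies, with the bounded functions $h^{(j)}(r)$ as
  additional variables of the polynomial.  In (\ref{dbar}) and
  (\ref{dz}), the factor $t/r$ becomes $rh't^2$, so
  $$\|\uu_{\z}\|/\|\uu_z\|\le6h(r)+2Mr|h'(r)|.$$
  Given a positive nondecreasing function $\omega$ on $(0,\infty)$,
  choose a smooth $g$ on $[0,\infty)$ with $0<g\le\omega$ on
  $(0,\infty)$ and $\int_0^\infty g\le1$, for instance a sum of bump
  functions with small enough coefficients.  Then $h(r)=\int_0^rg$
  makes the quotient at most $(6+2M)\,r\,\omega(r)$.
\end{rem}

\begin{rem}
  Coffman and Pan ask whether there is a counterexample in which $\QQ$
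  is both flat and smooth at the origin (\cite{cp}, Remark 5.1).  The
  last item of Theorem \ref{main} shows that the matrix obtained from
  (\ref{map}) does not answer that question.
\end{rem}

\end{document}
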